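# Inertial Manifolds and Ginzburg–Landau Normal Forms for DDEs with Large Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an equilibrium of a delay differential equation with large delay τ loses stability, center manifold theory gives no reduction that is uniform in τ. Formal expansions lead instead to a Ginzburg–Landau equation, called the quasi-normal form. We prove that it is a true normal form for parameters within $O(\tau^{-2})$ of a supercritical threshold. The system may have any dimension and may contain quadratic terms. All solutions in a neighborhood independent of τ are exponentially tracked by solutions on an invariant $C^1$ manifold of bounded dimension. The vector field on this manifold is the sum of a fast rotation, the inertial form of the Ginzburg–Landau equation, and a remainder that tends to zero in $C^1$. Consequently, symmetric normally hyperbolic cycles and tori of the quasi-normal form persist with their stability. At a period-doubling threshold, we determine the limit set of every small solution.

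**Key words.** delay differential equations, large delay, quasi-normal forms, Ginzburg–Landau equation, inertial manifolds

**MSC codes.** 34K17, 34K18, 34K19, 34K26, 35Q56, 37L25

## 1. Introduction

Near a loss of stability, a delay differential equation (DDE) reduces to an ordinary differential equation on a center manifold [8]. This reduction captures all small recurrent motions and their stability, but it is not uniform in the delay. As the delay grows, more and more characteristic roots approach the imaginary axis [15], and the range of validity shrinks to a point.

For large delay, one therefore uses a formal substitute. Multiple-scale expansions, going back to Kashchenko [12, 13] and to Giacomelli and Politi [6], produce a parabolic equation in which the delay interval plays the role of space. This *quasi-normal form* underlies the spatio-temporal description of lasers and other systems with long feedback loops [22]. The justification problem asks whether it describes the long-time dynamics of the DDE, as a genuine normal form does.

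The purpose of this paper is to answer this question affirmatively for supercritical thresholds of systems with one large delay.

### 1.1. Background

Consider the system

$$\dot x(t)=f(x(t),x(t-\tau),p),\qquad x(t)\in\mathbb R^n, \tag{DDE}$$

where $f$ is $C^\infty$, $p\in\mathbb R$ and $f(0,0,p)=0$. The state at time $t$ is the history $x_t=x(t+\cdot)$ in $X=C([-\tau,0],\mathbb R^n)$, with the supremum norm. Suppose that $p=0$ is the limit of the stability thresholds as $\tau\to\infty$. For a suitable $\varepsilon\sim1/\tau$ and $p=\varepsilon^2\rho$, one looks for solutions proportional to $\varepsilon\operatorname{Re}\big(ve^{i\omega_0t}a(\varepsilon t,\varepsilon^3t)\big)$. The amplitude $a(\xi,T)$ must then satisfy

$$a_T=d\,a_{\xi\xi}+\lambda\rho\,a-b|a|^2a \tag{GL}$$

with twisted periodic boundary conditions. If $\operatorname{Re}\lambda\neq0$, a bounded range of ρ covers any prescribed number of successive Hopf bifurcations.

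Quasi-normal forms have been derived for many equations, see [11, 13, 14]. The derivation produces functions that satisfy (DDE) up to a small residual. As noted in [14], classical invariant manifold theory does not apply directly.

The closest rigorous result is due to Yanchuk, Lücken, Wolfrum and Mielke [23], who proved error estimates for scalar equations on bounded intervals of the slow time $T$. Particular periodic solutions have also been treated, for example those born by period doubling [2, 7] and the rotating waves of the delayed Stuart–Landau equation [21]. To our knowledge, there has been no reduction that holds for all small solutions and all times.

We construct an attracting invariant manifold on which (DDE) reads

$$\frac{dy}{dT}=Jy+\mathcal F(y)+\mathcal R_\tau(y),\qquad \|\mathcal R_\tau\|_{C^1}\to0\quad(\tau\to\infty).$$

Here $\mathcal F$ is the restriction of (GL) to its inertial manifold, and $J$ generates symmetries of (GL). Three difficulties have to be overcome.

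1) The relevant spectral gaps have size $\tau^{-3}$, while the quadratic terms have Lipschitz constant of size $\tau^{-1}$. We remove these terms with filters in two variables: the frequency, and the phase gained over one delay interval.

2) The state space depends on τ and differs from that of (GL). We factor the solution operator as $\pi\circ\iota$ in such a way that $\iota\circ\pi$ is a regular perturbation of the Ginzburg–Landau map.

3) The vector fields do not converge, because $J$ is unbounded as $\tau\to\infty$. We first work with maps and then recover a vector field by averaging the coordinates along orbits.

Several ideas come from the modulation theory of partial differential equations: attractivity [5], mode filters [18], and the iteration of finite-time estimates [19]. Mielke, Schneider and Ziegra [17] compared inertial manifolds of parabolic equations on long intervals with that of (GL). Our main theorem is a counterpart of their result for DDEs.

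### 1.2. Overview

Section 2 states the hypotheses and defines the quasi-normal form. Section 3 compares the fundamental solution with a heat kernel and eliminates the quadratic terms. Section 4 contains the main results: convergence of the semiflow (Theorem 4.1), a basin of attraction independent of the delay (Theorem 4.3), and the normal form theorem (Theorem 4.6) with its corollaries. A graph transform lemma is proved in Appendix A.

## 2. Quasi-normal forms for DDEs with large delay

This section fixes the threshold, the coefficients of (GL), and the operators that relate histories to amplitudes.

For $U=(x,x_-)\in\mathbb R^{2n}$, write

$$f(U,p)=Ax+Bx_-+pLU+f_2(U,U)+f_3(U,U,U)+O(|U|^4+|p||U|^2+p^2|U|),$$

with symmetric multilinear forms $f_2$ and $f_3$. Put $R(\omega)=(i\omega-A)^{-1}$ and $M(\omega)=R(\omega)B$.

**Hypothesis 2.1.**

1. All eigenvalues of $A$ have negative real part.
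2. For some $\omega_0\ge0$, the spectral radius of $M(\omega)$ is less than one for all real $\omega\ne\pm\omega_0$. The matrix $M(\omega_0)$ has exactly one eigenvalue $\mu_0$ of modulus one, and it is algebraically simple.
3. Its continuation satisfies $\mu(\omega_0+\kappa)=\mu_0\exp(-ic\kappa-d\kappa^2+O(\kappa^3))$ with $\operatorname{Re}d>0$.
4. If $(\omega_0,\mu_0)=(0,1)$, then $f_2=0$.

The number $c$ is real because $|\mu|$ is maximal at $\omega_0$. In the *complex case* $\omega_0>0$, amplitudes are complex and we set $\nu=2$. In the *real case* $\omega_0=0$, we have $\mu_0=\pm1$, amplitudes and coefficients are real, and we set $\nu=1$.

Let $v$ and $w$ be right and left eigenvectors of $M(\omega_0)$ for $\mu_0$, with $wv=1$. Put $\tilde w=wR(\omega_0)$, $\tilde v=R(\omega_0)^{-1}v$ and $\Delta_l=il\omega_0-A-\mu_0^{-l}B$. Define $V_l=(v_l,\mu_0^{-l}v_l)$ by

$$v_1=v,\qquad v_0=\Delta_0^{-1}f_2(V_1,\bar V_1),\qquad v_2=\Delta_2^{-1}f_2(V_1,V_1),$$

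with $v_0=v_2=0$ if $f_2=0$. Set $U_1(z)=\nu\operatorname{Re}(zV_1)$. Set $U_2(z)=2|z|^2V_0+2\operatorname{Re}(z^2V_2)$ in the complex case and $U_2(z)=z^2V_0$ in the real case. Finally, let

$$\mathcal N(z)=\rho LU_1+2f_2(U_1,U_2)+f_3(U_1,U_1,U_1).$$

The remaining coefficients of (GL) are $\lambda=\tilde wLV_1$ and

$$b=-\tilde w\begin{cases}4f_2(V_1,V_0)+2f_2(\bar V_1,V_2)+3f_3(V_1,V_1,\bar V_1),&\omega_0>0,\\ 2f_2(V_1,V_0)+f_3(V_1,V_1,V_1),&\omega_0=0.\end{cases}$$

With $g(z)=\lambda\rho z-b|z|^2z$, they are chosen so that

$$\tilde w\mathcal N(z)=g(z)+\text{a linear combination of }\bar z,\ |z|^2\bar z,\ z^3,\ \bar z^3. \tag{2.1}$$

The linear combination is absent in the real case.

**Hypothesis 2.2.** The threshold is supercritical: $\operatorname{Re}b>0$.

Both hypotheses are assumed throughout.

**Remark 2.3.** For $\dot x=-x+F(x(t-\tau))$ with $F(x)=-(1+p)x+F_2x^2+F_3x^3+\dots$, one finds $\omega_0=0$, $\mu_0=-1$, $c=\lambda=1$, $d=1/2$ and $b=F_2^2+F_3$. An example of the complex case is $\dot z=(p-1+i\omega_0)z+z(t-\tau)-|z|^2z$. ◊

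Define σ, ε, φ and ϑ by

$$\sigma=\tau+c,\qquad \varepsilon=1/\sigma,\qquad e^{i\varphi}=\mu_0e^{ic\omega_0},\qquad e^{i\vartheta}=\mu_0e^{-i\omega_0\tau}=e^{i\varphi-i\omega_0\sigma}.$$

To reach a neighborhood that does not shrink with τ, we need all amplitude scales $\delta\ge\varepsilon$. Put

$$x=\delta u,\qquad p=\delta^2\rho,\qquad T=\delta^2t/\sigma.$$

We pose (GL) in the space $\mathcal C$ of continuous functions with $a(\xi+\delta\sigma)=e^{i\vartheta}a(\xi)$, equipped with the supremum norm, and write $\Lambda=d\,\partial_\xi^2$. Its symmetry group $\mathbb G$ consists of the maps $a\mapsto e^{i\theta}a(\cdot+s)$, with $\theta=0$ in the real case.

Constants $C$ are independent of δ and τ. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $\sigma\ge1/\delta$ and in all data that obey the stated bounds. We use standard parabolic smoothing [9] without further comment.

Introduce the heat kernel and its twisted periodization,

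$$H_r(s)=(4\pi dr)^{-1/2}e^{-s^2/(4dr)},\qquad \Theta(r,t)=\sum_{m\in\mathbb Z}e^{im\vartheta}H_r(t-m\sigma).$$

For $r\ge1$ and every interval $I$ of length at most $6\sigma$,

$$|\Theta|\le C(r^{-1/2}+\sigma^{-1}),\qquad \int_I\big(|\Theta|+r^{1/2}|\partial_t\Theta|+r|\partial_r\Theta|\big)\,dt\le C. \tag{2.2}$$

Moreover, $\Theta(r,t+\sigma)=e^{i\vartheta}\Theta(r,t)$. Unfolding the sum gives

$$\int_{t_0}^{t_0+\sigma}\Theta(r,s)\,a(\xi-\delta s)\,ds=(e^{\delta^2r\Lambda}a)(\xi),\qquad a\in\mathcal C. \tag{2.3}$$

We pass between amplitudes and histories with the uniformly bounded operators $E:\mathcal C\to X$ and $P:X\to\mathcal C$ given by

$$(Ea)(s)=\nu\operatorname{Re}\big(ve^{i\omega_0s}a(\delta s)\big),\qquad (P\phi)(\xi)=\int_{-\tau}^0\Theta(1/\delta,\xi/\delta-s)\,e^{-i\omega_0s}w\phi(s)\,ds.$$

Finally, let $J=\sigma\delta^{-2}(i\omega_0+\delta\partial_\xi)$. Then $e^{TJ}a=e^{i\omega_0t}a(\cdot+\delta t)$, so $e^{TJ}\in\mathbb G$.

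**Lemma 2.4.** *If $\delta=\varepsilon$, then $\|PEa-a\|_\infty\le C\varepsilon^{1/4}\|a\|_{H^1(0,1)}$.*

*Proof.* We have $e^{-i\omega_0s}w(Ea)(s)=a(\varepsilon s)+w\bar v\,e^{-2i\omega_0s}\bar a(\varepsilon s)$, where the second term occurs only in the complex case. By (2.2) and (2.3), the first term contributes $e^{\varepsilon\Lambda}a+O(\varepsilon^{1/2}\|a\|_\infty)$. This equals $a+O(\varepsilon^{1/4}\|a\|_{H^1})$, since $H^1\subset C^{1/2}$. The second term contributes $O(\varepsilon^{1/2}\|a\|_{H^1})$, by one integration by parts and (2.2). ∎

## 3. Spectral computations for large delay

In Section 3.1 we show that the linear part of (DDE) behaves like the heat equation. In Section 3.2 we replace the nonlinearity by $\mathcal N$. Neither step requires the initial history to be slowly modulated.

### 3.1. The fundamental solution

Let $G$ solve $\dot G=AG+BG(\cdot-\tau)$ with $G(0)=I$ and $G(t)=0$ for $t<0$. The solution of $\dot u=Au+Bu(\cdot-\tau)+h$ with $u_0=\phi$ is

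$$u=u^{\rm lin}+G*(1_{[0,\infty)}h),\qquad u^{\rm lin}(t)=G(t)\phi(0)+\int_{-\tau}^0G(t-\tau-s)B\phi(s)\,ds. \tag{3.1}$$

The next proof uses a local limit estimate for convolution powers, of the kind familiar from difference schemes [20].

**Proposition 3.1.** *For large τ and $r\ge1$,*

$$\int_{|t-r\sigma|\le3\sigma}\big|G(t)-\nu\operatorname{Re}\big(e^{i\omega_0t}\Theta(r,t)\,v\tilde w\big)\big|\,dt\le Cr^{-1/2}. \tag{3.2}$$

*Moreover, for $t\ge0$,*

$$\int_t^{t+\sigma}|G|\le C,\qquad |G(t)|\le C\big((1+t/\sigma)^{-1/2}+\sigma^{-1}\big). \tag{3.3}$$

*Proof.* The method of steps gives the locally finite sum

$$G(t)=\sum_{m\ge0}k_m(t-m\sigma),\qquad \hat k_m(\omega)=(e^{ic\omega}M(\omega))^mR(\omega).$$

For $m\ge1$, put $e_m(s)=k_m(s)-\nu\operatorname{Re}(e^{im\varphi+i\omega_0s}H_m(s)v\tilde w)$. We estimate $\hat e_m$ and its first two derivatives.

Outside small neighborhoods of $\pm\omega_0$, they are $O(\theta^m(1+|\omega|)^{-2})$ for some $\theta<1$. At $\omega=\omega_0+\kappa$ with κ small, the spectral decomposition of $M$ gives

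$$\hat k_m=e^{im\varphi}e^{-m(d\kappa^2+O(\kappa^3))}(v\tilde w+O(\kappa))+O(\theta^m),$$

and this expansion may be differentiated twice. Since $\hat H_m(\kappa)=e^{-md\kappa^2}$, there is an $\eta>0$ such that

$$|\partial^l\hat e_m|\le Cm^{(l-1)/2}e^{-\eta m\kappa^2}+C\theta^m,\qquad l\le2.$$

The same holds near $-\omega_0$. Hence $\|\hat e_m\|_{L^1}\le C/m$ and $\|\hat e_m''\|_{L^1}\le C$, so that

$$|e_m(s)|\le C/(m+s^2). \tag{3.4}$$

Now let $|t-r\sigma|\le3\sigma$ and $s=t-m\sigma$, so that $|m-r|\le3+|s|$. Set $k_m=0$ for $m<0$. The $m$th term of the difference in (3.2) is

$$k_m(s)-\nu\operatorname{Re}\big(e^{im\varphi+i\omega_0s}H_r(s)v\tilde w\big).$$

We claim that it is bounded by $C/(r+s^2)$. If $r/2\le m\le2r$, this follows from (3.4) and

$$|H_m(s)-H_r(s)|\le C(3+|s|)\,r^{-3/2}e^{-\eta s^2/r}.$$

For all other $m$, we have $r+|m|\le C(1+|s|)$. Then $k_m(s)$ and $H_r(s)$ are both $O((1+s^2)^{-1})$. This follows from (3.4), the bound $|H_m(s)|\le C\min(1,m^{3/2}s^{-4})$ for real $m\ge1$, and the exponential decay of $k_0$. The claim is proved.

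The ranges of $s$ for different $m$ have bounded overlap, so summation and integration give (3.2). The pointwise bound and (3.2), combined with (2.2), give (3.3). ∎

**Corollary 3.2.** *We have $|u^{\rm lin}|\le C\|\phi\|$. For bounded ϕ and $T=\delta^2t/\sigma$ bounded away from zero,*

$$u^{\rm lin}(t)=\nu\operatorname{Re}\big(ve^{i\omega_0t}(e^{T\Lambda}P\phi)(\delta t)\big)+o(1).$$

*Proof.* By (3.3), the first bound holds and $G(t)\phi(0)=o(1)$. In the integral in (3.1), use (3.2) with $r=T/\delta^2$. Note that $\tilde wB=\mu_0w$ and

$$\mu_0e^{-i\omega_0\tau}\Theta(r,t-\tau-s)=\Theta(r,t-s+c).$$

By (2.2), replacing the right-hand side by $\Theta(r+1/\delta,t-s)$ changes the integral by $O(r^{-1/2}+(\delta r)^{-1})=o(1)$. The result is the stated expression. ∎

### 3.2. Mode filters and the quadratic terms

We measure errors in the norm

$$\|h\|_*=\frac{\delta^2}{\sigma}\int_{\mathbb R}\|h\|_{L^\infty(t,t+\sigma)}\,dt.$$

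We write $h\simeq h'$ if $\|h-h'\|_*=o(1)$, and $O_*$ for bounds in this norm. The norm is translation invariant, and

$$\|hh'\|_*\le\|h\|_\infty\|h'\|_*,\qquad \delta^2\|G*h\|_\infty\le C\|h\|_*. \tag{3.5}$$

For the second inequality, write $\int ds=\sigma^{-1}\int dr\int_r^{r+\sigma}ds$ in the convolution and use (3.3).

A *symbol* is the Fourier transform $\mathsf s(\omega,\zeta)=\int e^{-i(\omega r+\zeta m)}\,d\mathsf m(r,m)$ of a finite scalar or matrix measure $\mathsf m$ on $\mathbb R\times\mathbb Z$. It is a function on $\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. It acts by

$$\mathsf s[h](t)=\int d\mathsf m(r,m)\,h(t-r-m\sigma),$$

that is, as the Fourier multiplier $\mathsf s(\omega,\omega\sigma)$. Its operator norm, for both $\|\cdot\|_\infty$ and $\|\cdot\|_*$, is at most the total variation $\|\mathsf s\|$ of $\mathsf m$. By Cauchy–Schwarz and Plancherel, every $\mathsf s\in H^2(\mathbb R\times\mathbb T)$ is a symbol, with

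$$\|\mathsf s\|\le C\|\mathsf s\|_{L^2}^{1/2}\|\mathsf s\|_{H^2}^{1/2}. \tag{3.6}$$

The delay has the symbol $e^{ic\omega-i\zeta}$, which does not depend on τ. Put $\mathsf M=e^{ic\omega-i\zeta}M(\omega)$ and $\mathbf k=(\omega_0,\varphi)$. By Hypothesis 2.1, the matrix $I-\mathsf M$ is singular only at $\pm\mathbf k$.

We also use the causal demodulation

$$\mathcal Du(t)=\begin{cases}\tfrac12w\big(u(t)+iu(t-\tfrac{\pi}{2\omega_0})\big),&\omega_0>0,\\ wu(t),&\omega_0=0.\end{cases}$$

**Proposition 3.3.** *Fix $K,T_*>0$ and let $t_*\le T_*\sigma/\delta^2$. Let $u$ solve*

$$\dot u=\delta^{-1}f(\delta u,\delta u(\cdot-\tau),\delta^2\rho)+\delta^2\gamma(t) \tag{3.7}$$

*on $[0,t_*]$, with $|u|\le K$ on $[-\tau,t_*]$ and $|\rho|,|\gamma|\le K$. Then, on $[0,t_*]$,*

$$u=u^{\rm lin}+\delta^2G*\big(1_{[0,t_*]}(\mathcal N(\mathcal Du)+\gamma)\big)+o(1). \tag{3.8}$$

*Proof.* It suffices to argue along an arbitrary sequence of data with $\delta\to0$. Put $\tilde u=1_{[0,t_*]}u$, so that $\|\tilde u\|_*\le C$. Capital letters denote pairs, as in $\tilde U=(\tilde u,\tilde u(\cdot-\tau))$.

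**Step 1: Splitting.** The truncation adds to (3.7) two bounded point masses and bounded terms supported in $[0,\tau]\cup[t_*,t_*+\tau]$. Applying the symbol $R$ therefore gives

$$(I-\mathsf M)[\tilde u]=\delta R[f_2(\tilde U,\tilde U)]+O_*(\delta^2)=O_*(\delta). \tag{3.9}$$

Choose a real even $\chi\in C_c^\infty(\mathbb R\times\mathbb T)$ that equals one near $\pm\mathbf k$ and is supported close to these points. Unless $\mathbf k=0$, in which case $f_2=0$, we can arrange that

$$\operatorname{supp}\chi\cap(\operatorname{supp}\chi+\operatorname{supp}\chi)=\emptyset. \tag{3.10}$$

Put $u^c=\chi[\tilde u]$ and $u^s=\tilde u-u^c$. Both are uniformly bounded. The function $(1-\chi)(I-\mathsf M)^{-1}$ differs from $I$ by an element of $H^2$, so it is a symbol. With $\Gamma=(1-\chi)(I-\mathsf M)^{-1}R$, equation (3.9) yields

$$u^s=\delta\,\Gamma[f_2(\tilde U,\tilde U)]+O_*(\delta^2). \tag{3.11}$$

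**Step 2: The critical part.** Let $\chi_+$ be the part of χ near $\mathbf k$, and put $u^+=\chi_+[\tilde u]$. Then $u^c=\nu\operatorname{Re}u^+$. We claim that

$$\mathsf s[u^+]\simeq\mathsf s(\mathbf k)u^+\qquad\text{for every smooth symbol }\mathsf s. \tag{3.12}$$

Let $\psi_r$ be a fixed bump function, rescaled to width $r$ and equal to one near $\mathbf k$. By (3.6), $\|(\mathsf s-\mathsf s(\mathbf k))\psi_r\|=O(r)$. For fixed $r$, the function $(1-\psi_r)\chi_+(I-\mathsf M)^{-1}$ is a symbol, so (3.9) gives $(1-\psi_r)[u^+]=O_*(\delta)$. Letting $\delta\to0$ and then $r\to0$ proves (3.12).

Taking $\mathsf s=I-\mathsf M$ gives $(I-\mu_0^{-1}M(\omega_0))u^+\simeq0$. Hence $u^+\simeq vz$, where $z=wu^+$. Taking translations gives, for fixed $r$ and $m$,

$$z(\cdot-r-m\sigma)\simeq e^{-i(\omega_0r+\varphi m)}z. \tag{3.13}$$

In particular, $z(\cdot-\tau)\simeq\mu_0^{-1}z$. Since $u^s\simeq0$, it follows that

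$$\tilde U\simeq U^c\simeq U_1(z),\qquad z\simeq\mathcal D\tilde u\simeq1_{[0,t_*]}\mathcal Du.$$

**Step 3: The quadratic terms.** By (3.5), relations of the form (3.13) can be multiplied. Integrating them against the measure of a symbol and using dominated convergence, we get

$$\mathsf s[z^j\bar z^{j'}]\simeq\mathsf s((j-j')\mathbf k)\,z^j\bar z^{j'},\qquad j+j'=2.$$

By (3.10), $\Gamma(l\mathbf k)=\Delta_l^{-1}$ for $l=0,\pm2$. Thus (3.11) gives $U^s/\delta\simeq U_2(z)$, which also holds trivially if $f_2=0$. With $q=f_2(U^c,U^c)$, we obtain

$$\delta^{-1}\big(f_2(\tilde U,\tilde U)-q\big)=f_2(U^s/\delta,\tilde U+U^c)\simeq2f_2(U_1(z),U_2(z)).$$

Consequently, the forcing $h$ in (3.1), extended by zero outside $[0,t_*]$, satisfies

$$\delta^{-2}(h-\delta q)\simeq1_{[0,t_*]}(\mathcal N(\mathcal Du)+\gamma).$$

In view of (3.5), it remains to show that $G*q$ is uniformly bounded. Since $\omega\mapsto(\omega,\omega\sigma)$ is additive, (3.10) implies $\chi[q]=0$. Hence the Schwartz function $\Gamma[q]$ solves the linear DDE on $\mathbb R$ with forcing $q$. Convolving this equation with the bounded function $G$ gives $G*q=\Gamma[q]$, which is uniformly bounded. ∎

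## 4. The inertial manifold and the normal form

We first prove that the semiflow converges, together with its derivatives. Used at all scales δ, this confines small solutions to a ball of radius $O(\varepsilon)$. We then reduce both equations at the scale $\delta=\varepsilon$.

### 4.1. Convergence of the semiflow

When $\delta=\varepsilon$, we allow the following modification of both equations. Let Π be the Fourier projection onto the modes $e^{i\kappa_j\xi}$ with $\kappa_j=\vartheta+2\pi j$ and $|\kappa_j|<N$. Let Ξ be a smooth, compactly supported, $\mathbb G$-equivariant vector field on $\Pi\mathcal C$. We assume that $N$, Ξ and each derivative of Ξ are bounded independently of τ. We then consider (3.7) and its amplitude equation with

$$\gamma(t)=\nu\operatorname{Re}\big(\tilde v\,\Xi(\Pi Pu_t)|_{\xi=0}\big),\qquad a_T=\Lambda a+g(a)+\Xi(\Pi a). \tag{4.1}$$

For $\delta\ne\varepsilon$ we always take $\Xi=0$. Let $S^T$ on $X$ and $\Psi^T$ on $\mathcal C$ denote the two solution operators in the slow time.

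**Theorem 4.1 (Convergence).** *Fix $K>0$, $0<T_1\le T_*$ and $k\ge0$. Suppose that $\|\phi\|\le K$, $|\rho|\le K$ and $\|\Psi^TP\phi\|_\infty\le K$ for $0\le T\le T_*$. Then, for small δ, the solution $S^T\phi$ exists on $[0,T_*]$. It is uniformly bounded there, together with its first $k$ derivatives in ϕ. Moreover,*

$$\big\|D^j\big(S^T-Ee^{TJ}\Psi^TP\big)(\phi)\big\|=o(1),\qquad 0\le j\le k,\quad T_1\le T\le T_*.$$

*Proof.* Let $a(\cdot,T)=\Psi^TP\phi$ and $I_j=[j\sigma,(j+1)\sigma]$. The function $a$ is uniformly Lipschitz in $(\xi,T)$ for $T$ bounded away from zero. With $T=\delta^2t/\sigma$, put

$$Z(t)=e^{i\omega_0t}a(\delta t,T),\quad u^a=\nu\operatorname{Re}(vZ),\quad \gamma^a(t)=\nu\operatorname{Re}\big(\tilde v\,e^{i\omega_0t}\,\Xi(\Pi a(\cdot,T))(\delta t)\big).$$

**Step 1: Consistency.** We show that, for $T$ bounded away from zero,

$$u^a=u^{\rm lin}+\delta^2G*\big(1_{[0,\infty)}(\mathcal N(Z)+\gamma^a)\big)+o(1). \tag{4.2}$$

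Fix $\eta>0$, and split the convolution according to the interval $I_j$ that contains the argument $s$ of $G$. By (3.3), the indices with $\delta^2j\notin[\eta,T-\eta]$ contribute $O(\eta+\delta^2)$. For the other indices, use (3.2) with $r=j$. The total error is $O(\delta^2\sum j^{-1/2})=O(\delta)$. We may also freeze the slow time at $T-\delta^2j$, at a cost of $o(1)$.

By (2.1), the function $\tilde w(\mathcal N(Z)+\gamma^a)$ is the sum of $e^{i\omega_0t}\beta(\delta t,T)$, where $\beta=g(a)+\Xi(\Pi a)$, and of similar terms with frequencies $-\omega_0$ and $\pm3\omega_0$. The latter occur only if $\omega_0>0$. By integration by parts and (2.2), their integrals over each retained $I_j$ are $o(1)$.

By (2.3), the remaining term contributes

$$\nu\operatorname{Re}\Big(ve^{i\omega_0t}\,\delta^2\sum_j\big(e^{\delta^2j\Lambda}\beta(\cdot,T-\delta^2j)\big)(\delta t)\Big).$$

This is a Riemann sum, with uniformly Lipschitz integrand, for the part over $[\eta,T-\eta]$ of Duhamel's integral for $a$. Using Corollary 3.2, and letting $\delta\to0$ and then $\eta\to0$, we obtain (4.2).

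**Step 2: Stability.** Let $K_1$ bound $|\phi|$, $|u^{\rm lin}|$ and $|u^a|$. Let $t_*\le T_*\sigma/\delta^2$ be maximal such that $|u|\le K_1+1$ on $[0,t_*]$. Put

$$\epsilon_j=\sup_{I_j\cap[0,t_*]}|u-u^a|.$$

Fix $\eta>0$. For $T\ge\eta$, we have $\mathcal Du^a=Z+o(1)$ and $u^a_t=Ee^{TJ}a(\cdot,T)+o(1)$. Together with Lemma 2.4 and the equivariance of Ξ, this gives

$$|\mathcal Du-Z|+|\gamma-\gamma^a|\le C(\epsilon_j+\epsilon_{j-1}+\epsilon_{j-2})+o(1)\quad\text{on }I_j\cap[0,t_*],\qquad \delta^2j\ge\eta.$$

Subtracting (4.2) from (3.8) and using (3.3), we find

$$\epsilon_j\le C\eta+o(1)+C\delta^2\sum_{\eta/\delta^2\le i<j}\epsilon_i,\qquad\delta^2j\ge\eta,$$

where $C$ does not depend on η. Gronwall's inequality gives $\epsilon_j\le(C\eta+o(1))e^{CT_*}$. As η is arbitrary, $u-u^a=o(1)$ for $t\le t_*$ and $T$ bounded away from zero.

For small $T$, equation (3.8) gives $|u|\le K_1+CT+o(1)$. Hence $|u|$ never reaches $K_1+1$, and $t_*=T_*\sigma/\delta^2$. This proves the case $k=0$.

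**Step 3: Derivatives.** Let $\|\phi'\|\le1$. The $k$-jets in $s$ of the solutions with data $\phi+s\phi'$ and $P(\phi+s\phi')$ solve the same equations over the commutative algebra $\mathbb R[s]/(s^{k+1})$. Here smooth maps are extended by Taylor expansion, conjugation acts on coefficients, and $|a|^2$ means $a\bar a$. The jet of $a$ is bounded by Gronwall's inequality.

Proposition 3.3 and Steps 1 and 2 use only linear operations, polynomial identities, local Lipschitz bounds, and the bound $O(\delta^3)$ for the Taylor remainder in (3.7). All of these hold for jets. Hence the jets are bounded and converge, uniformly in $\phi'$. Polarization gives the assertion. ∎

### 4.2. A basin of attraction independent of the delay

**Lemma 4.2.** *Let $\rho=0$ and $K>0$. The solutions of (GL) in $\mathcal C$ with $\|a(0)\|_\infty\le K$ are bounded for $T\ge0$ and tend to zero as $T\to\infty$. Both statements hold uniformly in the data, the period and the twist.*

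*Proof.* Let $m(T)=\frac\eta2\int e^{-\eta|\xi-\xi_0|}|a|^2d\xi$. Integration by parts and the inequalities of Young and Jensen give

$$m'\le C\eta^2m-2(\operatorname{Re}b)\,m^2.$$

Hence $m(T)\le C(\eta^2+(1+T)^{-1})$. The choice $\eta=(1+T)^{-1/2}$ shows that the $L^2$ norm of $a(T)$ on unit intervals is at most $C(1+T)^{-1/4}$.

Let $K'$ be the larger of $1$ and the supremum of $|a|$ on a compact interval of existence starting at zero. Duhamel's formula gives

$$\|a(T)\|_\infty\le Cs^{-1/4}(1+T)^{-1/4}+CsK'^3,\qquad 0<s\le\min(1,T).$$

Choose $s$ with $CsK'^2=1/2$. For $T\le s$, use $\|a(T)\|_\infty\le CK+CsK'^3$ instead. We obtain $K'\le C(1+K'^{1/2})$, so $K'$ is uniformly bounded. Decay follows by taking first $s$ small and then $T$ large. ∎

**Theorem 4.3 (Uniform basin).** *There are $\delta_0,C_0>0$ such that the following holds for all large τ and small $|p|$. Every solution of (DDE) with $\|x_0\|\le\delta_0$ satisfies*

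$$|x(t)|\le C_0\max\{\|x_0\|,\varepsilon,|p|^{1/2}\},\qquad t\ge0.$$

*After a time that depends only on τ and $p$, it satisfies $|x(t)|\le C_0\max\{\varepsilon,|p|^{1/2}\}$.*

*Proof.* Take $\Xi=0$. By Lemma 4.2 and continuous dependence on ρ, there are $T_*,\rho_1>0$ such that, for $\|\phi\|\le1$ and $|\rho|\le\rho_1$, the solution $\Psi^TP\phi$ is uniformly bounded on $[0,T_*]$ and $\|E\|\,\|\Psi^{T_*}P\phi\|_\infty\le1/4$. Theorem 4.1 provides a $\delta_0$ such that $\|S^T\phi\|\le C$ on $[0,T_*]$ and $\|S^{T_*}\phi\|\le1/2$ whenever $\delta\le\delta_0$.

Thus, for every δ with $\max\{\varepsilon,(|p|/\rho_1)^{1/2}\}\le\delta\le\delta_0$, solutions that start in the ball of radius δ stay in the ball of radius $C\delta$ until time $T_*\sigma/\delta^2$. At that time they lie in the ball of radius $\delta/2$. Iteration proves both assertions. ∎

The *local attractor* $\mathcal A_\tau$ is the set of histories of solutions that are defined on $\mathbb R$ and bounded by $\delta_0$. It has size $O(\varepsilon+|p|^{1/2})$.

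### 4.3. The inertial form of the amplitude equation

From now on, $\delta=\varepsilon$ and $|\rho|\le\rho_0$, where $\rho_0$ is fixed but arbitrary. All choices are uniform in ρ and ϑ. Let $Y=\mathcal C\cap H^1_{\rm loc}$, regarded as a real Hilbert space with

$$\|a\|^2=K_0^{-2}\big(\|a\|_2^2+\eta_0^2\|a'\|_2^2\big),$$

where $\|\cdot\|_2$ is the norm of $L^2(0,1)$.

**Lemma 4.4.** *The constants $K_0$ and $\eta_0$ can be chosen so that*

$$\langle\Lambda a+g(a),a\rangle\le-1\quad\text{for all smooth }a\text{ with }\|a\|\ge1\text{ and }\|a\|_2\le3K_0. \tag{4.3}$$

*The unit ball of $Y$ is positively invariant for (GL) and absorbs each bounded subset of $\mathcal C$ in bounded time.*

*Proof.* Put $m=\|a\|_2^2$. Using $\|a'\|_\infty^2\le\|a'\|_2^2+2\|a'\|_2\|a''\|_2$, we get

$$\operatorname{Re}(\Lambda a+g(a),a)_2\le-(\operatorname{Re}d)\|a'\|_2^2+Cm-(\operatorname{Re}b)m^2,$$

$$\operatorname{Re}((\Lambda a+g(a))',a')_2\le-(\operatorname{Re}d)\|a''\|_2^2+C\|a'\|_2^2+3|b|m\|a'\|_\infty^2\le C(1+m^2)\|a'\|_2^2.$$

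Choose $K_0$ so that $Cm-(\operatorname{Re}b)m^2\le-K_0^2$ for $m\ge K_0^2/2$. For $m\le9K_0^2$ and small $\eta_0$,

$$K_0^2\langle\Lambda a+g(a),a\rangle\le-\tfrac12(\operatorname{Re}d)\|a'\|_2^2+Cm-(\operatorname{Re}b)m^2.$$

If $\|a\|\ge1$, then $m\ge K_0^2/2$ or $\|a'\|_2^2\ge K_0^2/(2\eta_0^2)$. In both cases (4.3) follows when $\eta_0$ is small.

Along a solution, the first inequality brings $m$ below $K_0^2$ in bounded time. After the initial smoothing, the second controls the $H^1$ norm in the meantime. Then (4.3) applies. ∎

Let $L_0\ge1$ bound $g$ and $Dg$ on the ball of radius $8$ in $Y$. Choose $N\in[N_0,N_0+2\pi]$ at distance greater than one from all $|\kappa_j|$. This is possible because these numbers occupy at most two residue classes modulo $2\pi$. Write $a=y+q$, with $y\in Y_c=\Pi Y$ and $q\in Y_s=(I-\Pi)Y$. Put

$$\lambda_c=(\operatorname{Re}d)(N-1)^2,\qquad\lambda_s=(\operatorname{Re}d)(N+1)^2.$$

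We fix $N_0$ so large that $\lambda_s-\lambda_c>8L_0$ and $\lambda_s\ge6L_0^2$. The dimension of $Y_c$ is bounded independently of τ.

In (4.1), we take

$$\Xi(y)=(\lambda_c+L_0)\,\chi_0(\|y\|)\,y.$$

Here $\chi_0$ is smooth and compactly supported, vanishes on $[0,3]$, is nondecreasing on $[3,4]$, and equals one on $[4,8]$. Thus $D\Xi$ is positive semidefinite for $\|y\|\le8$. The modification makes orbits leave through the lateral boundary of

$$\Omega=\{y+q:\ \|y\|\le5,\ \|q\|\le1\},$$

and so singles out a unique invariant manifold. Inertial manifolds for (GL) are classical [4]. We need the following version.

**Proposition 4.5.** *For a sufficiently small $T_0>0$, the map $\Psi^{T_0}$ satisfies the hypotheses of Lemma A.1 on Ω, with a uniform margin in every inequality. The resulting graph $q=h_0(y)$ is $\mathbb G$-invariant. Over $\|y\|<3$ it is locally invariant for (GL), with reduced vector field*

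$$\mathcal F(y)=\Lambda y+\Pi g(y+h_0(y)).$$

*Moreover, $\langle\mathcal F(y),y\rangle\le-1/2$ for $1\le\|y\|<3$.*

*Proof.* Take $T_0$ so small that, for data in Ω, the component $y$ moves by at most $1/4$ in time $4T_0$. During this time,

$$\|q(T)\|\le e^{-\lambda_sT}\|q(0)\|+(1-e^{-\lambda_sT})L_0/\lambda_s, \tag{4.4}$$

which is less than one for $T>0$. Let $\Psi_c^T$ and $\Psi_s^T$ be the two components of $\Psi^T$. Since $\|D\Psi^T\|\le e^{CT}$ and $D\Xi\ge0$, the variational equation gives

$$\langle D_y\Psi_c^T\,e,e\rangle\ge1-(\lambda_c+L_0)T-CT^2\qquad(\|e\|=1),$$

$$\|D_q\Psi_s^T\|\le1-(\lambda_s-L_0)T+CT^2,\qquad\|D_q\Psi^T_c\|,\ \|D_y\Psi^T_s\|\le L_0T+CT^2.$$

For $4\le\|y\|\le5$, we also have $\langle\Psi_c^T(a),y\rangle\ge\|y\|^2+12L_0T-CT^2$. Hence, for small $T_0$, Lemma A.1 applies with $O=I$ and

$$\alpha_c=1-(\lambda_c+2L_0)T_0,\qquad\alpha_s=1-(\lambda_s-2L_0)T_0,\qquad\alpha_0=2L_0T_0.$$

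The graph is the set of points that have a backward orbit in Ω, so it is $\mathbb G$-invariant. If $\|y\|\le4$, the backward orbit stays in $\|y\|\le4$. Its image under $\Psi^r$, for $0\le r\le4T_0$, is then again a backward orbit in Ω. This proves local invariance.

Finally, (4.4) gives $\|h_0\|\le L_0/\lambda_s$. By (4.3), $\langle\mathcal F(y),y\rangle\le-1+3L_0^2/\lambda_s\le-1/2$ for $1\le\|y\|<3$. ∎

By Lemmas 4.4 and A.1, this graph contains the global attractor of (GL) and tracks all its solutions exponentially. We call $\mathcal F$ the *inertial form* of (GL) and denote its flow by $\Phi^T$. This flow commutes with $\mathbb G$. The derivative $D\mathcal F$ has a modulus of continuity independent of ρ and ϑ.

### 4.4. The normal form theorem

Recall that now $T=\varepsilon^3t$, and that $J=i\omega_0\varepsilon^{-3}+\varepsilon^{-2}\partial_\xi$ is skew-symmetric on $Y_c$.

**Theorem 4.6 (Normal form).** *Assume Hypotheses 2.1 and 2.2, let $\delta_0$ be as in Theorem 4.3, and let $\rho_0>0$. For all sufficiently large τ and all $p=\varepsilon^2\rho$ with $|\rho|\le\rho_0$, there is a $C^1$ embedding*

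$$\mathcal H_\tau:\{y\in Y_c:\|y\|\le2\}\to X$$

*whose image $\mathcal W_\tau$ has the following properties.*

1. *It is positively invariant for (DDE) and contains $\mathcal A_\tau$.*
2. *For every solution with $\|x_0\|\le\delta_0$, there are a time $t_0$ and a solution $\bar x$ on $\mathcal W_\tau$ such that $\|x_t-\bar x_t\|\le C\varepsilon e^{-\kappa\varepsilon^3(t-t_0)}$ for $t\ge t_0$. The constants $C,\kappa>0$ do not depend on τ.*
3. *The solutions on $\mathcal W_\tau$ are $x_t=\mathcal H_\tau(y(\varepsilon^3t))$, where*
$$\frac{dy}{dT}=Jy+\mathcal F(y)+\mathcal R_\tau(y). \tag{4.5}$$
4. *As $\tau\to\infty$, uniformly in ρ,*
$$\|\mathcal R_\tau\|_{C^1}+\big\|\varepsilon^{-1}\mathcal H_\tau-E\circ(\mathrm{id}+h_0)\big\|_{C^1}\to0.$$

The proof has four steps. Step 1 constructs an invariant graph for a map associated with the modified equation (4.1). Step 2 shows that its image in $X$ is invariant in continuous time. Step 3 constructs the coordinates, and Step 4 returns to arbitrary small solutions of (DDE).

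*Proof.* **Step 1: Factorization.** Let $\mathcal U=\{Ea+\psi:\ a\in\Omega,\ \|\psi\|\le\eta_1\}\subset X$. If $\eta_1>0$ is small, then Lemma 2.4 and continuous dependence show that Theorem 4.1 applies on $\mathcal U$ with $T_1=T_0$, $T_*=4T_0$ and $k=2$. Let $e_\tau\to0$ be the supremum of the resulting errors, and put $\eta_\tau=(e_\tau+\varepsilon)^{1/2}$.

For $T_0\le T\le4T_0$, define $\pi:Y\times X\to X$ and $\iota^T:\mathcal U\to Y\times X$ by

$$\pi(a,\psi)=Ea+\eta_\tau\psi,\qquad\iota^T(\phi)=\Big(e^{TJ}\Psi^TP\phi,\ \eta_\tau^{-1}\big(S^T\phi-Ee^{TJ}\Psi^TP\phi\big)\Big).$$

Then $\pi\circ\iota^T=S^T$. Let $\hat\Omega=\Omega\times\{\|\psi\|\le1\}$. Since $T\ge T_0$, the map $\Psi^T:\mathcal C\to Y$ has uniformly bounded derivatives up to order three near Ω. Lemma 2.4 therefore gives

$$F^T(a,\psi):=\iota^T(\pi(a,\psi))=(e^{TJ}\Psi^Ta,\,0)+o(1)\quad\text{in }C^2(\hat\Omega). \tag{4.6}$$

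Write $F=F^{T_0}$ and $\iota=\iota^{T_0}$, and give the fiber $Y_s\times X$ the maximum norm. By Proposition 4.5, Lemma A.1 applies with $O=e^{T_0J}$ both to $F$ and to the leading term in (4.6). The graph of the leading term is that of $(h_0,0)$, by $\mathbb G$-invariance. Hence the graph of $F$ is given by a function $h_\tau=(h_0,0)+o(1)$ in $C^1$. Put

$$\mathcal E(y)=\pi(y,h_\tau(y))=E(y+h_0(y))+o(1)\quad\text{in }C^1.$$

By Lemma 2.4, $\Pi P\mathcal E=\mathrm{id}+o(1)$ in $C^1$ on the ball $\|y\|\le5$. Thus $\mathcal E$ is an embedding.

**Step 2: Invariance in continuous time.** Let $\|y\|\le4$ and $0\le r\le2T_0$. Let $(z_{-m})_{m\ge0}$ be the backward $F$-orbit of $z_0=(y,h_\tau(y))$, which stays in $\|y\|\le4$. The points $\phi_{-m}=\pi z_{-m}$ satisfy $S^{T_0}\phi_{-m-1}=\phi_{-m}$. Define

$$z'_{-m}=F\big(F^{T_0+r}z_{-m-2}\big)=\iota(S^r\phi_{-m-1}).$$

By (4.4), (4.6) and the choice of $T_0$, these points lie in $\hat\Omega$ and satisfy $\|y\|\le9/2+o(1)$. They form a backward $F$-orbit, so $z_0'$ lies on the graph of $h_\tau$. Since $\pi z_0'=S^r\phi_0$, we conclude that

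$$S^r\mathcal E(y)=\mathcal E(y^r)$$

for a point $y^r$. It depends continuously on $r$ because $\mathcal E$ is an embedding.

**Step 3: Averaged coordinates.** For $\|y\|\le5/2$ and $T_0\le r\le2T_0$, put

$$\Upsilon_r(y)=\Phi^{-r}\big(e^{-rJ}\,\Pi P\,S^r\mathcal E(y)\big).$$

By (4.6) and Lemma 2.4, $\Pi PS^r\mathcal E=e^{rJ}\Phi^r+o(1)$ in $C^1$. Hence $\Upsilon_r=\mathrm{id}+o(1)$ in $C^1$, uniformly in $r$. Fix $\varrho\in C_c^\infty(T_0,2T_0)$ with integral one, and define

$$\Upsilon=\int\varrho(r)\,\Upsilon_r\,dr=\mathrm{id}+o(1)\quad\text{in }C^1.$$

Since Φ commutes with $\mathbb G$, we have $\Upsilon_r(y^T)=e^{TJ}\Phi^T\Upsilon_{r+T}(y)$ for $\|y\|<5/2$ and small $T\ge0$. Therefore

$$\Upsilon(y^T)=\int\varrho(r-T)\,e^{TJ}\Phi^T\Upsilon_r(y)\,dr.$$

The right derivative at $T=0$ equals

$$J\Upsilon(y)+\int\big(\varrho(r)\,\mathcal F(\Upsilon_r(y))-\varrho'(r)\,\Upsilon_r(y)\big)\,dr.$$

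The integral is a $C^1$ function of $y$. It equals $\mathcal F(y)+o(1)$ in $C^1$, because $\int\varrho'=0$. A continuous curve with a continuous right derivative is $C^1$. So in the coordinate Υ, the motion obeys (4.5) with $\mathcal R_\tau=o(1)$ in $C^1$.

Define $\mathcal H_\tau=\varepsilon\,\mathcal E\circ\Upsilon^{-1}$ on the ball of radius two. Since $\langle Jy,y\rangle=0$, Proposition 4.5 shows that this ball is positively invariant for (4.5). Along these solutions, $\|\Pi Pu_t\|\le2+o(1)<3$. Hence the modification vanishes and they solve (DDE). This proves positive invariance and assertions 3 and 4.

**Step 4: Attraction.** Let $x=\varepsilon u$ solve (DDE) with $\|x_0\|\le\delta_0$. By Theorem 4.3, $u$ is eventually bounded by a constant independent of τ. Apply Theorem 4.1 with $\Xi=0$, taking for $T_*$ the absorption time of Lemma 4.4. For all large $t$, we obtain

$$u_t=Ea+o(1)\quad\text{for some }a\in Y\text{ with }\|a\|\le1. \tag{4.7}$$

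For solutions in $\mathcal A_\tau$, this holds for all $t\in\mathbb R$.

By (4.7), the modification vanishes along $u$, and $u_t\in\mathcal U$. Moreover, $\iota(u_t)$ lies in $\hat\Omega$ and satisfies $\|y\|\le1+o(1)$. Sampled at intervals $T_0\varepsilon^{-3}$, these points form an orbit of $F$.

For a solution in $\mathcal A_\tau$, this orbit is bi-infinite and therefore lies on the graph of $h_\tau$. Applying π gives $\mathcal A_\tau\subset\mathcal W_\tau$.

In general, Lemma A.1(2) provides a tracking orbit on the graph. After a bounded number of steps it satisfies $\|y\|\le3/2$, so it defines a solution on $\mathcal W_\tau$. Between sampling times, we use the bound on $DS^T$ from Theorem 4.1 on the convex set $\mathcal U$. This proves assertion 2. ∎

**Remark 4.7.** The proof also shows that stability can be decided within $\mathcal W_\tau$. Differentiating (A.1) shows that, along $\mathcal A_\tau$, the linearized semiflow contracts $X/T\mathcal W_\tau$ exponentially. If $x_0$ is close to $\mathcal A_\tau$, then (4.7) holds for all $t\ge0$, by continuity up to the absorption time and by Theorems 4.1 and 4.3 afterwards. By Lemma A.1(2), the distance to the tracking orbit then tends to zero with $\operatorname{dist}(x_0,\mathcal A_\tau)$. Thus a compact invariant set that is asymptotically stable in $\mathcal W_\tau$ is asymptotically stable in $X$. ◊

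For the first consequence, we use the persistence theorem of Hirsch, Pugh and Shub [10, Theorem 4.1]. It states that a compact normally hyperbolic invariant manifold without boundary of a $C^1$ diffeomorphism persists under $C^1$-small perturbations. The perturbed manifold is $C^1$-close to the original one, has the same unstable dimension, and is the maximal invariant set in a fixed neighborhood.

**Corollary 4.8 (Persistence).** *Let $\mathcal T$ be a compact, $\mathbb G$-invariant, normally hyperbolic invariant manifold without boundary of the inertial form at $(\vartheta_*,\rho_*)$. If τ is large and $(\vartheta,\rho)$ is close to $(\vartheta_*,\rho_*)$, then (DDE) has an invariant manifold $\mathcal H_\tau(\mathcal T_\tau)$ with $\mathcal T_\tau$ $C^1$-close to $\mathcal T$. It is normally hyperbolic in $\mathcal W_\tau$ and has the same unstable dimension as $\mathcal T$. If $\mathcal T$ is attracting, then $\mathcal H_\tau(\mathcal T_\tau)$ is asymptotically stable in $X$.*

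*Proof.* Keep $N$ fixed near $\vartheta_*$, and identify the spaces $Y$ through their normalized Fourier bases. Then $\Psi^{T_0}$ depends continuously in $C^1$ on $(\vartheta,\rho)$. By Lemma A.1(3), so does $\mathcal F$.

In the variable $e^{-TJ}y$, equation (4.5) is a $C^1$-small nonautonomous perturbation of the inertial form. Its flow therefore satisfies

$$\Phi_\tau^T=e^{TJ}\Phi^T+o(1)\quad\text{in }C^1,\qquad0\le T\le1. \tag{4.8}$$

The group $\mathbb G$ acts on $Y_c$ as a compact group of isometries. The manifold $\mathcal T$ is normally hyperbolic for each map $O\Phi^1$ with $O\in\mathbb G$. By compactness, the persistence theorem applies uniformly in $O$ and gives a manifold $\mathcal T_\tau$ for $\Phi_\tau^1$.

For $0\le T\le1$, the set $\Phi^T_\tau\mathcal T_\tau$ is invariant under $\Phi_\tau^1$ and lies near $\mathcal T$. By maximality, $\mathcal T_\tau$ is invariant under the flow. The last assertion follows from Remark 4.7. ∎

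At a period-doubling threshold, the quasi-normal form is a gradient system. We then obtain all limit sets, in any dimension $n$ and without any monotonicity of the feedback.

**Corollary 4.9 (Period doubling).** *Let $\omega_0=0$ and $\mu_0=-1$. Fix ρ with $\lambda\rho\ne d\pi^2k^2$ for all odd $k$. Let $m$ be the number of odd $k\ge1$ with $d\pi^2k^2<\lambda\rho$. For large τ and $p=\varepsilon^2\rho$, (DDE) has exactly $m$ nonconstant periodic orbits in the ball of radius $\delta_0$. They are hyperbolic, with $0,2,\dots,2m-2$ unstable Floquet multipliers. Every solution that starts in this ball converges to zero or to one of these orbits.*

*Proof.* Here (GL) is the real equation $a_T=da_{\xi\xi}+\lambda\rho a-ba^3$ with $a(\xi+1)=-a(\xi)$. The zero solution is hyperbolic. A nonzero equilibrium oscillates with half-period $1/k$, where $k$ is odd, and this requires $\lambda\rho>0$. The half-period increases strictly with the amplitude, from $\pi\sqrt{d/(\lambda\rho)}$ to infinity [1]. So there is exactly one circle of equilibria for each of the $m$ values of $k$.

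By Hill's theory [16], the antiperiodic eigenvalues of $\mathcal L=d\partial_\xi^2+\lambda\rho-3ba^2$ come in decreasing pairs. Their eigenfunctions have $1,3,5,\dots$ zeros per unit interval. The function $a'$ has $k$ zeros and eigenvalue zero. Its partner is the odd extension of the first Dirichlet eigenfunction on a nodal interval of $a$. The corresponding eigenvalue is negative, because $\mathcal La=-2ba^3$.

Each circle is therefore normally hyperbolic with unstable dimension $k-1$. The same holds for the inertial form, since the directions transverse to the graph of $h_0$ are contracted. By Corollary 4.8, the circles persist. The persisting circles are periodic orbits, because $\|Jy\|\ge\pi\varepsilon^{-2}\|y\|$ excludes equilibria on them. Remark 4.7 gives the count of multipliers.

Off the equilibria, the energy decreases strictly under each map $O\Phi^1$ with $O\in\mathbb G$, and it has finitely many critical values. Hence the chain recurrent set of each such map consists of equilibria. Chain recurrent sets are upper semicontinuous under uniform perturbations [3]. By (4.8), every limit set of (4.5) therefore lies in the isolating neighborhoods of zero and of the circles. Being connected and invariant, it is the zero solution or one of the $m$ orbits. ∎

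## 5. Conclusion and outlook

At a supercritical threshold, the quasi-normal form of a system with one large delay has the properties of a normal form on a center manifold. It governs a neighborhood independent of the delay (Theorem 4.3). Up to a fast symmetry and a $C^1$-small remainder, it gives the vector field on an attracting manifold of bounded dimension (Theorem 4.6).

The reduction is proved for $p=O(\tau^{-2})$ and comes without a rate of convergence. For $\tau^{-2}\ll|p|\ll1$, Theorems 4.1 and 4.3 still hold, but the number of unstable modes can be unbounded. Subcritical thresholds are covered only by Theorem 4.1, whose proof does not use Hypothesis 2.2. The steady threshold $(\omega_0,\mu_0)=(0,1)$ with quadratic terms generically has a different scaling and is not treated. Systems with several large delays of different orders lead formally to amplitude equations in more space variables [22], and would require a substitute for the spectral gaps used in Section 4.3.

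## Appendix A. A graph transform lemma

The following is a version of Hadamard's method, compare [10]. We include the proof because we need estimates that depend only on the stated constants.

**Lemma A.1.** *Let $\mathbb B$ be the closed ball of radius $5$ in a Euclidean space $Y_c$, and let $\mathbb B'$ be the closed unit ball of a Banach space. Let $F=(F_c,F_s):\mathbb B\times\mathbb B'\to Y_c\times\mathbb B'$ have $C^2$ norm at most $K$. Suppose that there are an orthogonal map $O$ and positive constants with $\alpha_s+\alpha_0<\alpha_c-\alpha_0<1$ such that*

$$\langle D_yF_c\,e,Oe\rangle\ge\alpha_c\|e\|^2,\qquad\|D_qF_s\|\le\alpha_s,\qquad\|D_qF_c\|,\ \|D_yF_s\|\le\alpha_0,$$

*and $\langle F_c(y,q),Oy\rangle>\|y\|^2$ for $4\le\|y\|\le5$. Then the following hold, with estimates that depend only on these constants.*

1. *The points that have an infinite backward orbit in $\mathbb B\times\mathbb B'$ form the graph of a $C^1$ map $h:\mathbb B\to\mathbb B'$. Moreover, $\|Dh\|\le1$ and $Dh$ is uniformly continuous. Backward orbits that start in $\|y\|\le4$ stay there.*
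2. *Every forward orbit $(y_m,q_m)$ in $\mathbb B\times\mathbb B'$ lies within $C(\alpha_s+\alpha_0)^m\|q_0-h(y_0)\|$ of an orbit on the graph.*
3. *The map $F\mapsto h$ is uniformly continuous from $C^1$ to $C^1$.*

*Proof.* Put $\theta=(\alpha_s+\alpha_0)/(\alpha_c-\alpha_0)<1$. For a 1-Lipschitz map $h:\mathbb B\to\mathbb B'$, let $F_h(y)=F_c(y,h(y))$. Then

$$\langle F_h(y)-F_h(y'),O(y-y')\rangle\ge(\alpha_c-\alpha_0)\|y-y'\|^2.$$

By the boundary condition and Brouwer's theorem, $F_h(\mathbb B)\supset\mathbb B$. So $F_h$ has an inverse $\psi_h:\mathbb B\to\mathbb B$ with Lipschitz constant $(\alpha_c-\alpha_0)^{-1}$. The image of the graph of $h$ is a θ-Lipschitz graph over $F_h(\mathbb B)$. Let $\mathcal Gh$ be its restriction to $\mathbb B$.

Suppose that $F(y,q)=(y',q')$ with $y'\in\mathbb B$. Comparison with $F(y,h(y))$ gives

$$\|q'-\mathcal Gh(y')\|\le(\alpha_s+\alpha_0)\|q-h(y)\|. \tag{A.1}$$

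Thus $\mathcal G$ is a contraction in the supremum norm. Its fixed point $h$ is Lipschitz in $F$ for that norm. Points on the graph of $h$ have backward orbits, and by (A.1) no other points do. The last assertion of (1) holds because $\|F_c(y,q)\|>\|y\|$ when $\|y\|\ge4$.

The iterates $h_m=\mathcal G^m0$ are $C^1$. Their derivatives transform by

$$H\mapsto(D_yF_s+D_qF_s\,H)(D_yF_c+D_qF_c\,H)^{-1}.$$

This map is a θ-contraction of $\{\|H\|\le1\}$, and it is Lipschitz in $DF$. Hence, for $m\ge j$, the derivative $Dh_m(y)$ is within $\theta^j$ of the slope obtained by transporting $H=0$ along the $j$ nearest preimages of $(y,h_m(y))$.

For fixed $j$, these preimages converge uniformly as $m\to\infty$. Their limits are Lipschitz in $y$ and in $F$. It follows that $Dh_m$ converges uniformly. It also follows that, for each $j$, $Dh$ is within $\theta^j$ of a function that is Lipschitz in $y$ and in $F\in C^1$. This proves (1) and (3).

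For (2), inequality (A.1) gives

$$\|q_m-h(y_m)\|+\|y_m-\psi_h(y_{m+1})\|\le C(\alpha_s+\alpha_0)^m\|q_0-h(y_0)\|.$$

Since $\theta<1$, the limits $\bar y_m=\lim_{j\to\infty}\psi_h^j(y_{m+j})$ exist, and $\|\bar y_m-y_m\|$ obeys a bound of the same form. As $\psi_h(\bar y_{m+1})=\bar y_m$, the points $(\bar y_m,h(\bar y_m))$ form the required orbit. ∎
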